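# Locally-dense Graph Decomposition by Tiling the Real Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tatti and Gionis showed that the locally-dense subgraphs of a graph form a chain in which each member is the densest extension of the previous one. They also showed that the chain can be computed in $O(n^2m)$ time, and that both greedy peeling and the $k$-cores approximate it within a factor of 2. We give a short, self-contained proof of these results. We attach to every vertex set an interval of real numbers, which is non-empty exactly when the set is locally dense. One edge count shows that the intervals are disjoint, and one extremal choice shows that they cover the line. The structure of the decomposition is then read off from this tiling, and each algorithmic guarantee follows in a paragraph. We also shorten the proofs of Tatti's segmentation results, lowering one approximation factor from $2$ to $1+\ln 2$.

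## 1 Introduction

A common way to summarize a graph is to arrange its vertices in nested layers, with the best-connected vertices innermost. The $k$-cores do this using minimum degree. The locally-dense decomposition of Tatti and Gionis [17, 18] does it using the number of edges per vertex. A set is locally dense if deleting vertices from it always loses edges at a higher rate than adding vertices could gain them.

The main result about these sets [17] has four parts.

1. They form a chain with strictly decreasing layer densities. Each member is the densest extension of its predecessor, and the members are exactly the largest maximizers of $|E(W)|-\alpha|W|$ as $\alpha$ varies (Proposition 2).
2. The chain can be computed in $O(n^2m)$ time (Proposition 5).
3. A linear-time peeling algorithm approximates the chain within a factor of 2 (Proposition 7).
4. The $k$-cores do so as well (Proposition 9).

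Existing proofs construct a candidate chain and then analyze it. The candidate comes from repeatedly extracting a densest set, from a quadratic program, or from a lattice of maximizers. We work instead with the two rates in the definition, and regard them as the end points of an interval.

**Example.** Let $Q$ be a clique on four vertices, and obtain $R$ by attaching a pendant vertex to $Q$. Let the whole graph $V$ consist of $R$ and a separate edge. Adding vertices to $Q$ gains at most one edge per vertex, and deleting vertices from $Q$ loses at least $3/2$ edges per vertex. So $Q$ receives the interval $(1,3/2]$. In the same way, $V$, $R$, $Q$, and $\emptyset$ receive
$$(-\infty,\tfrac12],\qquad(\tfrac12,1],\qquad(1,\tfrac32],\qquad(\tfrac32,\infty).$$
These intervals tile the line, and their end points are the densities of the three layers. A triangle in $Q$ can gain at rate 3 and lose at rate 1, so its interval is empty.

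We will show that every graph behaves like this example. The proof of part 1 needs no induction, no averaging over layers, and no convex programming. Published results enter only as three standard subroutines in the running-time bounds.

Section 2 fixes notation, and Section 3 proves the structural result. Section 4 treats the two algorithms, Section 5 the cores, and Section 6 the segmentation problem. Section 7 discusses earlier proofs and the ideas we borrow, and Section 8 concludes.

## 2 Preliminaries

**Graph density.** Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. Write $e(W)$ for the number of edges inside $W\subseteq V$. For $U\subsetneq W$, the *density of $W$ over $U$* is
$$d(W,U)=\frac{e(W)-e(U)}{|W|-|U|}.$$
This is the outer density of [17], and $d(W,\emptyset)$ is the usual density of $W$. For real $\alpha$, put
$$f_\alpha(W)=e(W)-\alpha|W|,$$
and let $F(\alpha)$ be a maximizer of $f_\alpha$ with as many vertices as possible. It will turn out to be unique.

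**Cores and peeling.** For $W\neq\emptyset$, let $\delta(W)$ be the minimum degree of the subgraph induced by $W$. The *$t$-core* is the union of all sets $W$ with $\delta(W)\ge t$. The cores shrink as $t$ grows, and a non-empty $t$-core has minimum degree at least $t$.

*Peeling* starts from $P_n=V$ and obtains $P_{s-1}$ by deleting a vertex of degree $\delta(P_s)$ from $P_s$. We call the sets $P_0\subsetneq\dots\subsetneq P_n$ *prefixes*.

**Subroutines.** We use the following facts.

- A maximum flow in a network with $N$ nodes and $M$ arcs can be found in $O(NM)$ time [15]. The nodes that cannot reach the sink in its residual network form the largest source side of a minimum cut.
- The peeling order, with the degree of each vertex at its deletion, can be found in $O(n+m)$ time [14].
- The upper convex hull of $N$ points sorted by first coordinate can be found in $O(N)$ time [1].

## 3 Structure of the locally-dense decomposition

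We begin with the definition from [17].

**Definition 1.** A set $W$ is *locally dense* if $d(W,W\setminus X)>d(W\cup Y,W)$ for all non-empty sets $X\subseteq W$ and $Y\subseteq V\setminus W$.

**Proposition 2.** *The locally-dense sets form a chain $\mathcal B=(\emptyset=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_k=V)$. Write $\alpha_i=d(B_i,B_{i-1})$ for $1\le i\le k$, and set $\alpha_0=\infty$ and $\alpha_{k+1}=-\infty$. Then:*

*(a) $\alpha_1>\dots>\alpha_k$.*

*(b) $F(\alpha)=B_i$ whenever $\alpha_{i+1}<\alpha\le\alpha_i$.*

*(c) $B_i$ maximizes $d(W,B_{i-1})$ over $W\supsetneq B_{i-1}$, and contains every other maximizer. In particular, $B_1$ is the largest densest subgraph.*

For the proof, define
$$\operatorname{gain}(W)=\max_{U\supsetneq W}d(U,W),\qquad \operatorname{loss}(W)=\min_{U\subsetneq W}d(W,U),$$
with $\operatorname{gain}(V)=-\infty$ and $\operatorname{loss}(\emptyset)=\infty$. Definition 1 says that $W$ is locally dense exactly when the interval
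$$I(W)=\{\alpha\in\mathbb R:\operatorname{gain}(W)<\alpha\le\operatorname{loss}(W)\}$$
is non-empty. We need two lemmas.

**Lemma 3.** *If $U\not\subseteq W$, then $\operatorname{loss}(U)\le\operatorname{gain}(W)$.*

*Proof.* We have
$$\operatorname{loss}(U)\le d(U,U\cap W)\le d(U\cup W,W)\le\operatorname{gain}(W).$$
For the middle step, both densities have denominator $|U\setminus W|$. Their numerators count the edges that meet $U\setminus W$, the first within $U$ and the second within $U\cup W$. ∎

**Lemma 4.** *Every maximizer $W$ of $f_\alpha$ has $\operatorname{loss}(W)\ge\alpha$. Moreover, $\alpha\in I(F(\alpha))$.*

*Proof.* For $U\subsetneq W$, the inequality $f_\alpha(W)\ge f_\alpha(U)$ rearranges to $d(W,U)\ge\alpha$. For $U\supsetneq F(\alpha)$, the inequality $f_\alpha(U)<f_\alpha(F(\alpha))$ rearranges to $d(U,F(\alpha))<\alpha$. ∎

*Proof of Proposition 2.* If $\alpha\in I(U)$, $\beta\in I(W)$, and $\alpha\ge\beta$, then $\operatorname{loss}(U)>\operatorname{gain}(W)$, so $U\subseteq W$ by Lemma 3. Taking $\alpha=\beta$ shows that distinct sets have disjoint intervals. By Lemma 4, the intervals cover $\mathbb R$.

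Thus the non-empty intervals tile the line, and reading them from right to left lists the locally-dense sets as an increasing chain. The chain starts at $\emptyset$ and ends at $V$, since $I(\emptyset)$ is unbounded above and $I(V)$ is unbounded below.

Neighboring tiles share an end point, so $\operatorname{gain}(B_{i-1})=\operatorname{loss}(B_i)$. By definition, $\operatorname{loss}(B_i)\le d(B_i,B_{i-1})\le\operatorname{gain}(B_{i-1})$. Hence
$$\operatorname{loss}(B_i)=\alpha_i=\operatorname{gain}(B_{i-1}).\tag{1}$$
So the tile of $B_i$ runs from $\alpha_{i+1}$ to $\alpha_i$. This gives (a) and, by Lemma 4, also (b). The second equality in (1) is the first claim of (c).

Finally, suppose that $d(W,B_{i-1})=\alpha_i$. Then $f_{\alpha_i}(W)=f_{\alpha_i}(B_{i-1})=f_{\alpha_i}(B_i)$, so $W$ maximizes $f_{\alpha_i}$ by (b). Lemma 4 gives $\operatorname{loss}(W)\ge\alpha_i>\operatorname{gain}(B_i)$, and Lemma 3 gives $W\subseteq B_i$. ∎

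## 4 Computing the decomposition

### 4.1 Exact algorithm

The following procedure takes two locally-dense sets $X\subsetneq Y$ and lists those strictly between them.

> **Split$(X,Y)$.** Compute $Z=F(d(Y,X))$. If $Z\ne Y$, output $Z$ and call Split$(X,Z)$ and Split$(Z,Y)$.

**Proposition 5.** *Split$(\emptyset,V)$ outputs $B_1,\dots,B_{k-1}$ using $2k-1$ minimum cuts, in $O(n^2m)$ total time.*

*Proof.* Let $X=B_x$ and $Y=B_y$. Then $d(Y,X)$ is an average of $\alpha_{x+1},\dots,\alpha_y$, weighted by the layer sizes. If $y=x+1$, it equals $\alpha_y$, and Proposition 2(b) gives $Z=Y$. Otherwise it lies strictly between $\alpha_y$ and $\alpha_{x+1}$, and $Z=B_z$ with $x<z<y$. So each call either finds one of the $k-1$ missing sets or confirms one of the $k$ consecutive pairs.

To compute $F(\alpha)$ for $\alpha\ge0$, use Goldberg's reduction [9]. Give each edge capacity 1 in both directions. Join a source to each vertex $v$ with capacity $\deg v$, and join $v$ to a sink with capacity $2\alpha$. The cut with $W$ on the source side has capacity
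$$\sum_{v\notin W}\deg v+|\{uv\in E:u\in W,\ v\notin W\}|+2\alpha|W|=2m-2f_\alpha(W).$$
Hence one maximum flow yields $F(\alpha)$, in $O(n^2+nm)$ time. We have $k\le n$. We also have $k\le m+1$, since by Proposition 2(a) every layer but the last adds an edge. The total time is therefore $O(n^2m)$. ∎

The algorithm in [17] queries $d(Y,X)+n^{-2}$ instead, and stops when $Z=X$. Distinct fractions with denominators at most $n$ differ by at least $n^{-2}$. So this query lies in $(\alpha_y,\alpha_x]$ when $y=x+1$, and in $(\alpha_y,\alpha_{x+1}]$ otherwise. The same proof therefore covers that version.

### 4.2 Linear-time approximation

The greedy algorithm of [17] applies the rule of Proposition 2(c) to prefixes only.

> **Greedy.** Peel $G$ and set $C_0=\emptyset$. While $C_{j-1}\ne V$, let $C_j$ be the prefix $P\supsetneq C_{j-1}$ that maximizes $d(P,C_{j-1})$, taking the longest in case of a tie.

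Chains are compared position by position.

**Definition 6.** The *profile* of a chain $\mathcal C=(\emptyset=C_0\subsetneq\dots\subsetneq C_\ell=V)$ is given by $p(i;\mathcal C)=d(C_j,C_{j-1})$ for $|C_{j-1}|<i\le|C_j|$.

**Proposition 7.** *Greedy can be run in $O(n+m)$ time. Its output $\mathcal C$ satisfies $p(i;\mathcal C)\ge p(i;\mathcal B)/2$ for all $1\le i\le n$.*

The factor 2, here and in the next section, comes from the following lemma.

**Lemma 8.** *If $W\ne\emptyset$, then $\delta(W)/2\le\operatorname{loss}(W)\le\delta(W)$.*

*Proof.* For the upper bound, delete one vertex of minimum degree. For the lower bound, delete any non-empty $X\subseteq W$. The degrees in $W$ of the vertices of $X$ sum to at least $\delta(W)|X|$, and this sum counts each lost edge at most twice. ∎

*Proof of Proposition 7.* Densities between prefixes are slopes between the points $(s,e(P_s))$. So Greedy walks along the corners of the upper convex hull of these points, and the time bound follows from Section 2.

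Let $B$ be the smallest locally-dense set with at least $i$ vertices. By Lemma 8 and (1),
$$\delta(B)\ge\operatorname{loss}(B)=p(i;\mathcal B).\tag{2}$$
Let $P$ be the shortest prefix containing $B$. The vertex peeled from $P$ lies in $B$, so $\delta(P)\ge\delta(B)$. Choose $j$ with $|C_{j-1}|<i\le|C_j|$. Since $|P|\ge i$, the prefix $P$ was a candidate for $C_j$. Therefore
$$p(i;\mathcal C)\ge d(P,C_{j-1})\ge\operatorname{loss}(P)\ge\delta(P)/2\ge p(i;\mathcal B)/2.\qquad∎$$

## 5 Locally-dense subgraphs and cores

The same two estimates apply to the cores.

**Proposition 9.** *The chain $\mathcal K$ of distinct cores satisfies $p(i;\mathcal K)\ge p(i;\mathcal B)/2$ for all $1\le i\le n$.*

*Proof.* Choose $j$ with $|K_{j-1}|<i\le|K_j|$. Then $K_j$ is the $t$-core for the largest $t$ whose core has at least $i$ vertices. The set $B$ in (2) has at least $i$ vertices and lies in the $\delta(B)$-core, so $t\ge\delta(B)$. By Lemma 8 and (2),
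$$p(i;\mathcal K)=d(K_j,K_{j-1})\ge\operatorname{loss}(K_j)\ge t/2\ge p(i;\mathcal B)/2.\qquad∎$$

This completes the proof of the four parts listed in the introduction.

## 6 Segmentation: limiting the number of layers

Tatti [17] also asks for the best chain with a prescribed number of layers. These results are not needed above, but they too have short proofs.

### 6.1 Problem definition

A *segmentation* consists of sets $\emptyset=S_0\subseteq\dots\subseteq S_q=V$ and parameters $0<\lambda_1\le\dots\le\lambda_q$, where $q$ is given. The *adjusted degree* of $v\in S_j\setminus S_{j-1}$ counts its neighbors in $S_j\setminus S_{j-1}$ once and its neighbors in $S_{j-1}$ twice. An adjusted degree $x$ in segment $j$ has negative log-likelihood $Z(\lambda_j)+\lambda_jx$. Here $Z(\lambda)=-\ln(1-e^{-\lambda})$ in the geometric model, and $Z(\lambda)=-\ln\lambda$ in the exponential model. Summing over the vertices gives the *cost*
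$$\sum_{j=1}^q\Big[Z(\lambda_j)\big(|S_j|-|S_{j-1}|\big)+2\lambda_j\big(e(S_j)-e(S_{j-1})\big)\Big].\tag{3}$$

We allow empty segments, since a chain may have fewer than $q$ layers. Nothing is lost by this, because splitting a segment while keeping its parameter does not change (3).

### 6.2 Exact and approximate solutions

The dynamic program in [17] finds the best segmentation among the members of a given chain. It is justified by the next proposition, in which [17] has the factor 2 for both models.

**Proposition 10.** *Consider any segmentation, and let $c$ be its cost.*

*(a) Some segmentation by locally-dense sets, with the same parameters, costs at most $c$.*

*(b) In the geometric model, some segmentation by the sets of Greedy costs at most $2c$.*

*(c) In the exponential model, if $G$ has no isolated vertices, some segmentation by the sets of Greedy costs at most $(1+\ln2)c\le 2c$.*

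We first express costs through profiles, and then bound the greedy profile from above.

**Lemma 11.** *Fix the parameters, and let $\varphi(x)=\min_j\,(Z(\lambda_j)+2\lambda_jx)$. Every segmentation with these parameters costs at least $\sum_i\varphi(p(i;\mathcal B))$. If a chain $\mathcal A$ has a non-increasing profile, then some segmentation by its members costs exactly $\sum_i\varphi(p(i;\mathcal A))$.*

*Proof.* Let $H(s)=\sum_{i\le s}p(i;\mathcal B)$. Given $W$, choose $r\ge1$ with $|B_{r-1}|\le|W|\le|B_r|$. Since $B_r$ maximizes $f_{\alpha_r}$,
$$e(W)\le e(B_r)-\alpha_r(|B_r|-|W|)=H(|W|),$$
with equality for $W=\emptyset$ and $W=V$. For $0<j<q$, the coefficient of $e(S_j)$ in (3) is $2(\lambda_j-\lambda_{j+1})\le0$. So replacing every $e(S_j)$ by $H(|S_j|)$ does not increase (3). The result is a sum with one term $Z(\lambda_j)+2\lambda_jp(i;\mathcal B)$ for each position $i$, where $|S_{j-1}|<i\le|S_j|$. This proves the first claim.

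For the second claim, give each layer of $\mathcal A$, of density $x$, the smallest index $j$ attaining $\varphi(x)$. The slopes $2\lambda_j$ are sorted, so this index cannot decrease when $x$ decreases. Hence the union $S_j$ of the layers with index at most $j$ is a member of $\mathcal A$. Each layer contributes $\varphi(x)$ per vertex to (3). ∎

**Lemma 12.** *The output $\mathcal C$ of Greedy satisfies $p(i;\mathcal C)\le2p(i;\mathcal B)$ for all $i$.*

*Proof.* Let $|C_{j-1}|<i\le|C_j|$ and $\gamma=p(i;\mathcal C)$. By the choice of $C_j$, it maximizes $f_\gamma$ among the prefixes containing $C_{j-1}$. Comparing it with the prefix one vertex shorter gives $\delta(C_j)\ge\gamma$. Now let $|B_{r-1}|<i\le|B_r|$. Since $C_j$ is too large to lie in $B_{r-1}$, Lemmas 8 and 3 and (1) give
$$\gamma/2\le\operatorname{loss}(C_j)\le\operatorname{gain}(B_{r-1})=p(i;\mathcal B).\qquad∎$$

*Proof of Proposition 10.* Write $p_i=p(i;\mathcal B)$. Lemma 11 gives $c\ge\sum_i\varphi(p_i)$, and with $\mathcal A=\mathcal B$ it proves (a).

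The greedy profile is non-increasing, as it lists the slopes of an upper hull, and $\varphi$ is increasing. By Lemmas 11 and 12, the greedy sets therefore achieve cost at most $\sum_i\varphi(2p_i)$. In the geometric model $Z\ge0$, so $\varphi(2x)\le2\varphi(x)$. This proves (b).

In the exponential model, apply the same argument with all parameters halved. This replaces $\varphi(2x)$ by $\varphi(x)+\ln2$, so the greedy sets achieve cost at most $c+n\ln2$. Without isolated vertices, $p_i\ge\operatorname{loss}(V)\ge1/2$ by (1) and Lemma 8. Hence $\varphi(p_i)\ge\min_j(\lambda_j-\ln\lambda_j)\ge1$. So $c\ge n$, which proves (c). ∎

## 7 Related work

**The original proofs.** The definitions, algorithms, and results above are due to Tatti and Gionis [18] and Tatti [17], apart from small variations and the constant in Proposition 10(c). In [17], nestedness, the densest-extension property, and the description by $F(\alpha)$ are proved separately. The second of these uses an auxiliary chain, three lemmas, and an induction that splits a deleted set across the layers. The edge count in Lemma 3 already occurs in the nestedness proof there. Once the intervals are known to cover the line, that count yields all three statements.

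**Principal partitions.** The edge count is the supermodularity of $e$, and the sets $F(\alpha)$ form the principal chain of this function. The theory goes back at least to Fujishige [7]; see also [6, 10]. Its usual development shows that the maximizers of $f_\alpha$ form a lattice, proves monotonicity in $\alpha$, and identifies the critical values. Reaching Definition 1 takes a further argument.

The closest treatment we know is by Leng et al. [13], for hypergraphs and integer thresholds. They prove uniqueness, nestedness, and a characterization by removal and addition bounds, using supermodularity once for each. Their bounds correspond to the condition $\alpha\in I(W)$, with the opposite convention for ties. The inequalities in our two lemmas are thus standard. Our contribution is the tiling argument, which uses supermodularity once and obtains the layer densities from the end points in (1). We have not seen the result proved in this way.

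**Convex programs.** Danisch et al. [4] recover the decomposition from a quadratic program over fractional orientations, and Christiansen et al. [3] describe it by locally fair orientations. These approaches also supply a dual certificate and lead to further algorithms. The results proved here require neither the program nor the orientation.

**Peeling and parametric search.** The condition $\operatorname{loss}(W)\ge\rho$ is the $\rho$-compactness of Qin et al. [16], without their connectivity requirement. Comparisons with cores in the spirit of Lemma 8 appear in [13, 16]. Passing to the shortest prefix that contains an optimal set is a familiar way to prove Charikar's bound [2]; see [11, 12]. Kawase and Miyauchi [11] study the upper hull of the points $(|W|,e(W))$, which is our function $H$. The query in Split is that of Eisner and Severance [5]. Parametric flow [8] gives a better worst-case running time than the bound of [17] reproved here.

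## 8 Conclusions

The locally-dense decomposition corresponds to a tiling of the real line. The tiles are the intervals of the locally-dense sets, their order is the order of inclusion, and their end points are the layer densities. The exact algorithm searches this tiling, and both factor-2 guarantees come from comparing the right end point of a tile with a minimum degree.

Section 3 uses no property of $e$ other than supermodularity. The proof of Proposition 2 therefore applies unchanged to non-negative edge weights, hypergraphs, and clique counts.
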